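\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\FL}{\mathsf R}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Connected economical complete metric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22A05; 54C10; 54D05; 54E35; 54E50; 54G20; 54H11}
\keywords{Nonseparably connected space, economical metric, complete metric group, homogeneous metric space, open map, monotone map}

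\begin{document}

\begin{abstract}
A metric is {\em economical} if on every infinite subspace $A$ it takes at most $\dens(A)$ values. Banakh, Vovk and W\'ojcik represented every connected sequential space $X$ as a monotone quotient of a connected economical complete metric space. We prove that this space can always be chosen isometrically homogeneous, that the map can be chosen open if $X$ is completely metrizable, and that the map can be chosen to be a homomorphism of complete metric abelian groups if $X$ is such a group. In particular, there is a non-trivial connected complete metric group all of whose separable subspaces are zero-dimensional. We also construct non-trivial economical metric groups that are connected and locally connected. This solves two problems of the above authors. The main new tool is the connectedness of the real line in the complete metric $\max\{|s-t|,\sup_n\mathrm{dist}(n!(s-t),\IZ)\}$.
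\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the question, raised in \cite{BVW} and \cite{BVW2}, of whether a nonseparably connected complete metric space can be homogeneous. A connected space is {\em nonseparably connected} if none of its separable subspaces with more than one point is connected. A metric space is {\em homogeneous} if its bijective isometries act on it transitively.

Nonseparably connected metric spaces were discovered by R.~Pol \cite{Pol}, and a different construction is due to P.~Simon \cite{Sim}. Morayne and W\'ojcik \cite{MW} found a metric group with this property, which is neither complete nor locally connected. The first complete examples were obtained by Banakh, Vovk and W\'ojcik \cite{BVW}. They call a metric $d$ {\em economical} if $|d(A\times A)|\le\dens(A)$ for all infinite subspaces $A$, where $\dens(A)$ is the least cardinality of a dense subset of $A$. In an economical space all subspaces of density $<\mathfrak c$ are zero-dimensional, so a connected economical space is nonseparably connected. The main theorem of \cite{BVW} says that every (connected) sequential space is a monotone quotient image of a (connected) economical complete metric space.

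Problem 11.4 of \cite{BVW} asks for a homogeneous nonseparably connected complete metric space and, more specifically, for an economical connected complete metric group. Our main result strengthens the connected case of the theorem just quoted and answers both parts of this problem affirmatively. It is proved in Sections~\ref{iterated} and~\ref{homogeneous}, see Theorems~\ref{groups} and~\ref{spaces}.

\begin{theorem}\label{main} For every connected sequential space $X$ there are a homogeneous connected economical complete metric space $H$ and a monotone quotient map $\xi:H\to X$. Moreover,
\begin{enumerate}
\item if $X$ is completely metrizable, then $\xi$ can be chosen open;
\item if $X$ is a complete metric abelian group, then $H$ can be chosen to be an abelian group whose economical complete metric is invariant, and $\xi$ to be an open homomorphism.
\end{enumerate}
\end{theorem}

Problem 11.6 of \cite{BVW} asks whether nonseparable connectedness of a metric space is compatible with local connectedness. The next theorem, which is also contained in Theorem~\ref{groups}, shows that it is.

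\begin{theorem}\label{main2} Every connected and locally connected metric abelian group is the image of a connected and locally connected economical metric abelian group under an open monotone homomorphism.
\end{theorem}

Most of the work goes into item (2) of Theorem~\ref{main}. From \cite{BVW} we take the idea of iterating one construction and putting a maximum metric on the inverse limit. The bonding maps of \cite{BVW} send separable sets to countable sets. For us this is impossible, because an open continuous map of a complete metric space onto $\IR$ is injective on some Cantor set. We use instead the {\em factorial line} $\FL$, an explicit complete group metric on the reals, which we prove to be nonseparably connected in Section~\ref{line}. In Section~\ref{norm} we find an economical continuous norm on $\FL$, and in Section~\ref{extension} we use copies of $\FL$ where \cite{BVW} uses edges of a graph. For spaces without a group structure, homogeneity comes from a metric version of a trick of Uspenski\u\i\ \cite{Usp}.

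\section{Economical functions and open monotone maps}\label{prelim}

We write $\IN=\{1,2,\dots\}$ and $\w=\{0\}\cup\IN$. The spaces in our theorems are non-empty, and all groups are abelian unless stated otherwise. A {\em seminorm} on a group $G$ is a function $N:G\to[0,\infty)$ with $N(0)=0$, $N(-x)=N(x)$ and $N(x+y)\le N(x)+N(y)$. It is a {\em norm} if it vanishes only at zero. A {\em metric group} is a group $G$ with a norm $\|\cdot\|_G$ and the invariant metric $\|x-y\|_G$. Finite products carry the maximum norm. We shall use the standard fact that the quotient of a complete metric group by a closed subgroup is complete in the quotient norm. Recall also that the density of a metrizable space does not increase on passing to a subspace or to a continuous image.

\begin{definition} A real function $f$ on a metrizable space $X$ is {\em economical} if $|f(A)|\le\aleph_0\cdot\dens(A)$ for every $A\subset X$.
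\end{definition}

If $f$ is economical and $g$ is a continuous map of a metrizable space into $X$, then $f\circ g$ is economical. In particular, if the norm of a metric group is an economical function, then its metric is economical.

Let $(Y,d)$ be a metric space, $\Gamma$ a non-empty set and $b\in Y^\Gamma$. By $c_0(b)$ we denote the set of all $y\in Y^\Gamma$ such that $\{\gamma:d(y_\gamma,b_\gamma)>\e\}$ is finite for every $\e>0$. It carries the metric $\max_{\gamma\in\Gamma}d(y_\gamma,z_\gamma)$; this maximum is always attained. Each point of $c_0(b)$ differs from $b$ in at most countably many coordinates.

\begin{lemma}\label{c0}
\begin{enumerate}
\item For every $A\subset c_0(b)$ there is a set $S\subset\Gamma$ with $|S|\le\aleph_0\cdot\dens(A)$ such that all points of $A$ agree with $b$ outside $S$.
\item If $Y$ is complete, connected or economical, then $c_0(b)$ has the same property.
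\end{enumerate}
\end{lemma}

\begin{proof} 1. Fix a dense subset of $A$ of cardinality $\dens(A)$, and let $S$ consist of the coordinates at which some point of this subset differs from $b$.
\smallskip

2. If $Y$ is complete, a Cauchy sequence in $c_0(b)$ converges uniformly on $\Gamma$, and its limit belongs to $c_0(b)$. If $Y$ is connected, the points differing from $b$ in finitely many coordinates form a dense subset of $c_0(b)$. This subset is connected, being a union of copies of finite powers of $Y$ that contain $b$.

Finally, let $Y$ be economical and $A\subset c_0(b)$ be infinite. Every non-zero distance in $A$ belongs to $d(A_\gamma\times A_\gamma)$ for some $\gamma\in S$, where $A_\gamma$ is the projection of $A$ to the coordinate $\gamma$. There are at most $\dens(A)$ such sets, each of cardinality at most $\dens(A)$.
\end{proof}

A continuous surjection is {\em monotone} if its fibers are connected. Let $f:X\to Y$ be open and monotone, and let $C\subset Y$. The restriction $f^{-1}(C)\to C$ is again open and monotone, so $f^{-1}(C)$ is connected whenever $C$ is. Consequently, $g\circ f$ is monotone for every monotone map $g$ defined on $Y$.

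The next lemma is essentially contained in the work of Puzio \cite{Puzio}. For open maps the proof is short.

\begin{lemma}\label{limit} Let $X_\infty$ be the limit of an inverse sequence of open monotone maps $\pi_n:X_{n+1}\to X_n$, $n\in\w$. Then all limit projections $p_n:X_\infty\to X_n$ are open and monotone.
\end{lemma}

\begin{proof} The projections are surjective since the bonding maps are. The sets $p_m^{-1}(U)$, where $m\ge n$ and $U\subset X_m$ is open, form a base of $X_\infty$. The image of such a set under $p_n$ is the image of $U$ under a composition of bonding maps. So $p_n$ is open.

Suppose that a fiber $T_n=p_n^{-1}(x_n)$ is the union of two disjoint non-empty relatively closed sets $A,B$. We choose points $x_{m+1}\in\pi_m^{-1}(x_m)$, $m\ge n$, so that each $T_m=p_m^{-1}(x_m)$ meets both $A$ and $B$. Given $x_m$, note that $p_{m+1}$ restricts to an open map of $T_m$ onto the connected set $\pi_m^{-1}(x_m)$. Hence the images of $A\cap T_m$ and $B\cap T_m$ have a common point, which we take for $x_{m+1}$. The points $x_m$ determine a point $x\in T_n$, and each neighborhood of $x$ contains some $T_m$. Thus $x\in A\cap B$, a contradiction.
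\end{proof}

\section{The factorial line}\label{line}

Let $\la t\ra$ denote the distance from $t\in\IR$ to the nearest integer. The {\em factorial line} $\FL$ is the additive group of real numbers with the norm
$$\|t\|_\FL=\max\big\{|t|,\ \sup_{n\in\IN}\la n!\,t\ra\big\}.$$
Metrics of this type on the circle are familiar from the theory of Jamison sequences, see \cite{BG} and \cite{EG}. What we need here is their connectedness. The symbol $\IR$ will always refer to the Euclidean topology.

\begin{theorem}\label{tline} The factorial line $\FL$ is a nonseparably connected complete metric group.
\end{theorem}

The proof uses four lemmas. The first one shows that intervals are non-separable in $\FL$.

\begin{lemma}\label{cantor} Every non-empty open interval of $\IR$ contains a Cantor set which is discrete as a subspace of $\FL$.
\end{lemma}

\begin{proof} For $\alpha\in\{0,1\}^\IN$ put $t_\alpha=\sum_{j\in\IN}\frac{\alpha_j}{2\,(2j-1)!}$. Suppose that $\alpha_k\ne\beta_k$, and expand $(2k-1)!\,(t_\alpha-t_\beta)$ as a series. The terms with $j<k$ are integers, the $k$th term is $\pm\frac12$, and the remaining terms add up to at most $\frac12\sum_{i\in\IN}6^{-i}=\frac1{10}$ in absolute value. Hence $\|t_\alpha-t_\beta\|_\FL\ge\frac25$. So the points $t_\alpha$ form a Cantor set in $\IR$ that is discrete in $\FL$. A small open-and-closed piece of it can be translated into the given interval.
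\end{proof}

To prove connectedness we pass to factorial expansions. Consider the complete metric group
$$D=\big\{x\in\IZ^\IN:\|x\|_D=\sup_{n\in\IN}|x_n|/n<\infty\big\},$$
its countable subgroup $D_0$ of finitely supported sequences, and the homomorphism
$$\sigma:D\to\FL,\qquad\sigma(x)=\sum_{n\in\IN}\frac{x_n}{n!}.$$
For all $x\in D$ and $m\in\w$ we have
\begin{equation}\label{tail}
\Big|\sum_{n>m}\frac{x_n}{n!}\Big|\le\|x\|_D\sum_{j\ge m}\frac1{j!}\le\frac{3\|x\|_D}{m!}.
\end{equation}
Since $m!\sum_{n\le m}x_n/n!$ is an integer, it follows that $\|\sigma(x)\|_\FL\le3\|x\|_D$. Thus $\sigma$ is continuous. The digits $z_n=\lfloor n!s\rfloor-n\lfloor(n-1)!s\rfloor$ show that
\begin{itemize}
\item[$(*)$] for $m\in\IN$, each $s\in[0,1/m!)$ equals $\sigma(z)$ for some $z\in D$ such that $z_n=0$ for $n\le m$ and $0\le z_n<n$ for all $n$.
\end{itemize}
As $\IZ\subset\sigma(D)$, this implies that $\sigma$ is surjective.

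In the next three lemmas $\chi:\FL\to\{0,1\}$ is a fixed continuous function and $\varphi=\chi\circ\sigma:D\to\{0,1\}$. For $x,y\in D$ let $[x,y]$ be the set of all $w\in D$ such that $\min\{x_n,y_n\}\le w_n\le\max\{x_n,y_n\}$ for every $n$.

We first show that the tail of a sequence can be changed arbitrarily without changing the value of $\varphi$. The argument is in the spirit of Erd\H os' proof \cite{Erd} that the rational points of Hilbert space are not zero-dimensional. We use the following form of Ekeland's variational principle \cite{Eke}: {\em if $Z$ is a non-empty complete metric space and $\lambda:Z\to[0,\infty)$ is continuous, then there is $w\in Z$ with $\lambda(w')\ge\lambda(w)-\frac12d(w,w')$ for all $w'\in Z$.}

\begin{lemma}\label{change} For any $x,y\in D$ there is $w\in[x,y]$ such that $\varphi(w)=\varphi(x)$ and $w-y\in D_0$.
\end{lemma}

\begin{proof} The set $Z=\{w\in[x,y]:\varphi(w)=\varphi(x)\}$ is closed in $D$ and contains $x$. Let $w\in Z$ be given by Ekeland's principle for the $1$-Lipschitz function
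$$\lambda(w)=\limsup_{n\to\infty}|w_n-y_n|/n.$$
For $\delta>0$ define $w^\delta\in[x,y]$ by moving each coordinate $w_n$ towards $y_n$ by $\min\{|w_n-y_n|,\lfloor\delta n\rfloor\}$. Then
$$\|w^\delta-w\|_D\le\delta\quad\mbox{and}\quad\lambda(w^\delta)=\max\{0,\lambda(w)-\delta\}.$$
By the continuity of $\varphi$, we have $w^\delta\in Z$ for all small $\delta$. If $\lambda(w)>0$, a small $\delta<\lambda(w)$ contradicts the choice of $w$. So $\lambda(w)=0$, and therefore $w^\delta-y\in D_0$ for every $\delta>0$. For small $\delta$ the point $w^\delta$ is as required.
\end{proof}

\begin{lemma}\label{nonmeager} If $J\subset\IR$ is an open interval and $t\in J$, then the set $W=\{s\in J:\chi(s)=\chi(t)\}$ is not meager in $\IR$.
\end{lemma}

\begin{proof} Write $t=\sigma(x)$ and choose $m\in\IN$ with $[t,t+1/m!)\subset J$. Given $s\in[0,1/m!)$, take $z$ as in $(*)$. Lemma~\ref{change} provides $w\in[x,x+z]$ with $\varphi(w)=\varphi(x)$ and $w-(x+z)\in D_0$. Then $t\le\sigma(w)\le t+s$, so $\sigma(w)\in W$. Moreover, $t+s-\sigma(w)$ is rational. Hence the rational translates of $W$ cover the interval $[t,t+1/m!)$.
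\end{proof}

The next lemma is the main step. Note that we do not know in advance that $\chi$ has the Baire property on $\IR$.

\begin{lemma}\label{somewhere} Every non-empty open interval $J\subset\IR$ contains a non-empty open interval on which $\chi$ is constant.
\end{lemma}

\begin{proof} Suppose not, and put $\Omega=\sigma^{-1}(J)$. For $x\in D$, $m\in\IN$ and $r>0$ consider the box
$$Q(x,m,r)=\{y\in D:\|y-x\|_D\le r\mbox{ and $y_n=x_n$ for all $n\le m$}\}.$$
By (\ref{tail}), if $x\in\Omega$ and $r>0$, then $Q(x,m,r)\subset\Omega$ for all large $m$.

Call a point $c\in\Omega$ {\em $r$-unstable} if $\varphi$ is non-constant on $Q(x,m,r)$ for all $x\in\Omega\cap(c+D_0)$ and all $m\in\IN$. By $(*)$, the set $\sigma(Q(x,m,1))$ contains $[\sigma(x),\sigma(x)+1/m!)$. So our assumption implies that every point of $\Omega$ is $1$-unstable.
\smallskip

{\em Claim. If $c\in\Omega$ is $r$-unstable, then there is a $\frac23r$-unstable point $c'\in\Omega$ with $\|c'-c\|_D\le r$.}
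\smallskip

Fix a sequence $(g^k)_{k\in\IN}$ in $D_0$ in which every element of $D_0$ occurs infinitely often. Put $c^1=c$ and choose $m_1$ so large that $1/m_1\le r/6$ and $Q(c,m_1,r)\subset\Omega$. Assume that $c^k\in c+D_0$ and $m_k\ge m_1$ have been defined.

If $c^k+g^k\notin\Omega$, put $h^k=0$. Otherwise there is $y\in Q(c^k+g^k,m_k,r)$ with $\varphi(y)\ne\varphi(c^k+g^k)$. This box contains $[y,c^k+g^k]$, so by Lemma~\ref{change} we may assume that $h^k=y-(c^k+g^k)$ belongs to $D_0$. Thus
\begin{equation}\label{jump}
c^k+g^k\in\Omega\ \Longrightarrow\ \varphi(c^k+g^k+h^k)\ne\varphi(c^k+g^k).
\end{equation}
In both cases $\|h^k\|_D\le r$, and we can choose $m_{k+1}>m_k$ such that $h^k$ is supported in the block $(m_k,m_{k+1}]$. Define $b^k\in D_0$ by $b^k_n=\lfloor h^k_n/2\rfloor$ and put $c^{k+1}=c^k+b^k$. Both $b^k$ and $h^k-b^k$ are supported in $(m_k,m_{k+1}]$ and have norm at most $\frac r2+\frac1{m_1}\le\frac23r$. This completes the inductive step.

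The blocks are disjoint, so the coordinatewise sum $c'=c+\sum_{k\in\IN}b^k$ is well-defined and lies in $Q(c,m_1,r)\subset\Omega$. To check that $c'$ is $\frac23r$-unstable, take $m\in\IN$ and a point $x=c'+g\in\Omega$ with $g\in D_0$. Choose $k$ with $g^k=g$ so large that $m_k\ge m$ and $Q(x,m_k,r)\subset\Omega$. The two points
$$c^k+g^k=x-\sum_{j\ge k}b^j\quad\mbox{and}\quad c^k+g^k+h^k=x+(h^k-b^k)-\sum_{j>k}b^j$$
belong to $Q(x,m_k,\frac23r)\subset\Omega\cap Q(x,m,\frac23r)$. By (\ref{jump}), $\varphi$ takes different values at them. The Claim is proved.
\smallskip

Applying the Claim repeatedly, we get $(\frac23)^j$-unstable points $a^j\in\Omega$, $j\in\w$, with $\|a^{j+1}-a^j\|_D\le(\frac23)^j$. They converge to a point $a\in D$. The function $\varphi$ is non-constant on the closed ball of radius $(\frac23)^j$ around $a^j$, and hence on every neighborhood of $a$. This contradicts the continuity of $\varphi$.
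\end{proof}

\begin{proof}[Proof of Theorem~\ref{tline}] A Cauchy sequence $(t_i)$ in $\FL$ has a limit $t$ in $\IR$. The norm $\|\cdot\|_\FL$ is lower semicontinuous on $\IR$, so $\|t_i-t\|_\FL\le\liminf_j\|t_i-t_j\|_\FL$, which tends to $0$ as $i\to\infty$. Thus $\FL$ is complete. A connected subset of $\FL$ with more than one point is a non-degenerate interval, and by Lemma~\ref{cantor} it is not separable.

It remains to show that every continuous function $\chi:\FL\to\{0,1\}$ is constant. Let $P$ be the set of points having no Euclidean neighborhood on which $\chi$ is constant. As $\IR$ is connected, it suffices to prove that $P=\emptyset$. Suppose the contrary.

The set $P$ is closed in $\IR$, and it is nowhere dense by Lemma~\ref{somewhere}. It is the union of the sets
$$P_{i,j}=\{t\in P:\chi(s)=i\mbox{ whenever }\|s-t\|_\FL\le1/j\},\qquad i\in\{0,1\},\ j\in\IN.$$
By the Baire theorem there are $i,j$ and an open interval $J$ such that $J\cap P$ is non-empty and lies in the Euclidean closure of $P_{i,j}$.

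Let $I$ be a Euclidean component of $J\setminus P$. Then $\chi$ is constant on $I$, and some endpoint $p$ of $I$ belongs to $J\cap P$. Choose $n\ge j$ and a sign so that $p+e\in I$ for $e=\pm1/n!$. Observe that $\|e\|_\FL\le1/n\le1/j$. Now take $t\in P_{i,j}$ so close to $p$ in $\IR$ that $t+e\in I$. Then $\chi(t+e)=i$, so $\chi=i$ on $I$.

Consequently, $\{s\in J:\chi(s)\ne i\}$ is contained in the nowhere dense set $P$. By Lemma~\ref{nonmeager} it is empty. So $\chi$ is constant on $J$, which contradicts $J\cap P\ne\emptyset$.
\end{proof}

\section{An economical norm on the factorial line}\label{norm}

A Cantor staircase built on a set from Lemma~\ref{cantor} is a non-constant continuous economical function on $\FL$. To obtain invariant metrics we need such a function to be subadditive.

\begin{proposition}\label{nu} There is a norm $\nu:\IR\to[0,1]$ such that
\begin{enumerate}
\item $\nu$ is continuous on $\IR$, and hence on $\FL$;
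\item $\nu(t)=1$ whenever $|t|\ge\frac12$;
\item $\nu$ is an economical function on $\FL$.
\end{enumerate}
\end{proposition}

\begin{proof} For $k\in\w$ put $w_k=\frac13(\frac23)^k$, so that $\sum_{k\in\w}w_k=1$ and $\sum_{j>k}w_j=2w_k$. We choose numbers $\delta_k$, sets $C_k$ and functions $f_k$ by induction, starting with $\delta_0=\frac12$.

Given $\delta_k$, use Lemma~\ref{cantor} to find a Cantor set $C_k\subset(\delta_k/2,\delta_k)$ that is discrete in $\FL$. Let $f_k:[0,\infty)\to[0,1]$ be the distribution function of a non-atomic probability measure on $C_k$. It is non-decreasing, uniformly continuous and locally constant outside $C_k$, with $f_k(0)=0$ and $f_k(\delta_k)=1$. Then choose a positive $\delta_{k+1}\le\delta_k/2$ such that
$$f_j(t+\delta_{k+1})-f_j(t)\le w_{k+1}\quad\mbox{for all $j\le k$ and $t\ge0$}.$$

The function $f=\sum_{k\in\w}w_kf_k$ is continuous and non-decreasing, vanishes only at $0$, and equals $1$ on $[\frac12,\infty)$. We claim that $f(s+t)\le f(s)+f(t)$ for $0<s\le t$. This is clear if $s\ge\delta_0$. Otherwise $\delta_{k+1}\le s<\delta_k$ for some $k\in\w$. For $j>k$ we have $f_j(s)=f_j(t)=f_j(s+t)=1$, and therefore
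$$f(s+t)-f(t)\le\sum_{j<k}w_jw_k+w_k\le2w_k=\sum_{j>k}w_j\le f(s).$$
So $\nu(t)=f(|t|)$ is a norm satisfying (1) and (2).

The set $C=\{0\}\cup\bigcup_{k\in\w}(C_k\cup-C_k)$ is closed in $\IR$, and $\nu$ is constant on each of the countably many components of $\IR\setminus C$. Since $C$ is a countable union of discrete subspaces of $\FL$, we have $|A\cap C|\le\aleph_0\cdot\dens(A)$ for every $A\subset\FL$. This proves (3).
\end{proof}

\section{Economical extensions of metric groups}\label{extension}

In this section we construct the single step of our inverse sequences.

\begin{definition} An {\em economical extension} of a metric group $G$ is a metric group $G'$ together with an open monotone homomorphism $\pi:G'\to G$ and a continuous economical seminorm $N:G'\to[0,1]$ such that
$$\min\{1,\|\pi(g)\|_G\}\le N(g)\quad\mbox{for all $g\in G'$}.$$
\end{definition}

If we ignore monotonicity, such a homomorphism is easy to find.

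\begin{lemma}\label{rational} For every complete metric group $G$ with $\|\cdot\|_G\le1$ there are a complete metric group $F$ with a rational-valued norm and a non-expanding open surjective homomorphism $p:F\to G$. Moreover, $|F|\le\mathfrak c\cdot|G|^\w$.
\end{lemma}

\begin{proof} For $n\in\w$ let $A_n$ be the free abelian group over the set $B_n=\{g\in G:\|g\|_G\le4^{-n}\}$, and let $e_n:A_n\to G$ be the homomorphism extending the inclusion $B_n\subset G$. For $a\in A_n$ let $\ell(a)$ be the sum of the absolute values of the coefficients of $a$. Put
$$F=\Big\{x\in\prod_{n\in\w}A_n:\lim_{n\to\infty}2^{-n}\ell(x_n)=0\Big\},\qquad\|x\|_F=\max_{n\in\w}2^{1-n}\ell(x_n).$$
This norm is rational-valued, and $|F|\le(\aleph_0\cdot|G|)^\w=\mathfrak c\cdot|G|^\w$. A Cauchy sequence in $F$ is eventually constant in each coordinate. As for the Banach space $c_0$, its coordinatewise limit lies in $F$ and is its limit in norm. So $F$ is complete.

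Since $\|e_n(x_n)\|_G\le4^{-n}\ell(x_n)\le2^{-n-1}\|x\|_F$, the formula $p(x)=\sum_{n\in\w}e_n(x_n)$ defines a non-expanding homomorphism $p:F\to G$. Every $g\in B_n$ is the image of an element of norm $2^{1-n}$, namely of the corresponding generator of $A_n$. Hence $p$ is open, and it is surjective because $B_0=G$.
\end{proof}

We now make the kernel of $p$ connected by joining each of its points to zero with a factorial line. The gluing is modelled on the classical presentation of the solenoid as $(\IZ_2\times\IR)/\IZ$, where $\IZ_2$ is the group of $2$-adic integers.

\begin{proposition}\label{complete} Every complete metric group $G$ has a complete economical extension $G'$ of cardinality $|G'|\le\mathfrak c\cdot|G|^\w$.
\end{proposition}

\begin{proof} After truncating the norm we may assume that $\|\cdot\|_G\le1$. Take $p:F\to G$ from Lemma~\ref{rational} and let $K$ be its kernel. By Theorem~\ref{tline} and Lemma~\ref{c0}(2), the metric group
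$$L=c_0(0)\subset\FL^K$$
is complete and connected. Every $z\in L\cap\IZ^K$ has finite support, and $\|z\|_L\ge1$ unless $z=0$. Therefore
$$\Lambda=\Big\{\Big(-\sum_{k\in K}z_k\,k,\ z\Big):z\in L\cap\IZ^K\Big\}$$
is a closed discrete subgroup of $F\times L$. Let $G'=(F\times L)/\Lambda$ with the quotient norm, and let $q:F\times L\to G'$ be the quotient homomorphism, which is continuous and open. The group $G'$ is complete, and $|G'|\le|F|\cdot(\mathfrak c\cdot|K|)^\w\le\mathfrak c\cdot|G|^\w$.
\smallskip

{\em The homomorphism.} The continuous open surjective homomorphism $(x,y)\mapsto p(x)$ vanishes on $\Lambda$. So it induces a continuous open surjective homomorphism $\pi:G'\to G$ with kernel $q(K\times L)$. For $k\in K$ let $1_k\in L$ be the characteristic function of $\{k\}$. Since $(-k,1_k)\in\Lambda$, we have $q(k,y)=q(0,y+1_k)$ for all $y\in L$. Hence the kernel of $\pi$ equals the connected set $q(\{0\}\times L)$, and $\pi$ is monotone.
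\smallskip

{\em The seminorm.} With $\nu$ from Proposition~\ref{nu}, define a seminorm $M:F\times L\to[0,1]$ by
$$M(x,y)=\max\big\{\min\{1,\|x\|_F\},\ \max_{k\in K}\nu(y_k)\big\}.$$
As $\nu$ is continuous at $0$, the inner maximum is attained and $M$ is continuous at zero, hence everywhere.

Let $A\subset F\times L$. By Lemma~\ref{c0}(1) there is $S\subset K$ with $|S|\le\aleph_0\cdot\dens(A)$ such that $y_k=0$ for all $(x,y)\in A$ and $k\notin S$. Then
$$M(A)\subset\IQ\cup\bigcup_{k\in S}\{\nu(y_k):(x,y)\in A\}.$$
Each function $(x,y)\mapsto\nu(y_k)$ is economical by Proposition~\ref{nu}(3), so $M$ is economical.

Now put $N(g)=\inf\{M(u):q(u)=g\}$ for $g\in G'$. This is a seminorm with values in $[0,1]$. It is continuous because the sets $\{N<\e\}=q(\{M<\e\})$ are open. The inequality $\|p(x)\|_G\le M(x,y)$ gives $\|\pi(g)\|_G\le N(g)$.

It remains to check that $N$ is economical. Consider the open set $U=\{M<1\}$. If $(x,y)\in U$, then $|y_k|<\frac12$ for all $k$ by Proposition~\ref{nu}(2). So two distinct points of $U$ never differ by an element of $\Lambda$. Thus $q|U$ is injective, continuous and open, and it has a continuous inverse $s:q(U)\to U$. We have $N=M\circ s$ on $q(U)$ and $N=1$ outside $q(U)$. Since $M\circ s$ is economical, so is $N$.
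\end{proof}

Without completeness there is a simpler construction, which preserves local connectedness. Like the example in \cite{MW}, it uses a dense subgroup of a product with a Banach space.

\begin{proposition}\label{lc} Every locally connected metric group $G$ has a locally connected economical extension.
\end{proposition}

\begin{proof} Consider the Banach space $V=c_0(0)\subset\IR^{G\times\IN}$ and its dense linear subspace $V_0$ of finitely supported vectors. For $g\in G$ define $v_g\in V$ by $v_g(g,n)=1/n$ and $v_g(h,n)=0$ for $h\ne g$. Let $G'$ be the subgroup of $G\times V$ generated by $\{0\}\times V_0$ and all pairs $(g,v_g)$. Let $\pi:G'\to G$ be the first projection.

Let $B\subset V$ be non-empty, open and convex. For every $g\in G$ the set $\{v\in B:(g,v)\in G'\}$ contains the convex set $B\cap(v_g+V_0)$, which is dense in $B$. So it is non-empty and connected. In particular, $\pi(G'\cap(U\times B))=U$ for all open $U\subset G$. As $B$ was arbitrary, $\pi$ is open, and its restriction to the open set $G'\cap(G\times B)$ is an open monotone map onto $G$. For $B=V$ this says that $\pi$ is monotone. It also shows that $G'\cap(U\times B)$ is connected whenever $U$ is, so $G'$ is locally connected.

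Finally, we show that the continuous seminorm $N=\min\{1,\|\pi(\cdot)\|_G\}$ is economical. Let $A\subset G'$. By Lemma~\ref{c0}(1) there is $S\subset G$ with $|S|\le\aleph_0\cdot\dens(A)$ such that the second coordinates of all points of $A$ vanish outside $S\times\IN$. A point of $A$ has the form $(\sum m_gg,\ v+\sum m_gv_g)$, where $v\in V_0$ and finitely many of the integers $m_g$ are non-zero. If $m_g\ne0$, then its second coordinate is non-zero at $(g,n)$ for all large $n$, so $g\in S$. Hence $\pi(A)$ lies in the subgroup generated by $S$, and $|N(A)|\le|\pi(A)|\le\aleph_0\cdot\dens(A)$.
\end{proof}

\section{The iterated economical extension}\label{iterated}

We now iterate the extensions of the preceding section, following the scheme of \cite[\S8]{BVW}. The next theorem contains Theorem~\ref{main}(2) and Theorem~\ref{main2}.

\begin{theorem}\label{groups} Let $G$ be a complete (resp.\ locally connected) metric group. Then there are a metric group $E$ and a homomorphism $\xi:E\to G$ such that
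\begin{enumerate}
\item the invariant metric of $E$ is economical;
\item $\xi$ is an open monotone surjection;
\item $E$ is connected if and only if $G$ is connected;
\item $E$ is complete and $|E|\le\mathfrak c\cdot|G|^\w$ (resp.\ $E$ is locally connected).
\end{enumerate}
\end{theorem}

\begin{proof} Put $G_0=G$. By Proposition~\ref{complete} (resp.\ Proposition~\ref{lc}), choose inductively a complete (resp.\ locally connected) economical extension $G_{n+1}$ of $G_n$, with homomorphism $\pi_n:G_{n+1}\to G_n$ and seminorm $N_{n+1}:G_{n+1}\to[0,1]$. Let $E\subset\prod_{n\in\w}G_n$ be the inverse limit, let $p_n:E\to G_n$ be the limit projections, and let $\xi=p_0$. The formula
$$\|g\|_E=\max_{n\in\IN}\tfrac1nN_n(p_n(g))$$
defines a seminorm on $E$. Since $N_n\le1$, the maximum is attained and $\|\cdot\|_E$ is continuous in the topology of the inverse limit. On the other hand,
\begin{equation}\label{dominate}
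\min\{1,\|p_n(g)\|_{G_n}\}\le N_{n+1}(p_{n+1}(g))\le(n+1)\|g\|_E
\end{equation}
for all $g\in E$ and $n\in\w$. So $\|\cdot\|_E$ is a norm that generates this topology.
\smallskip

1. Every value of $\|\cdot\|_E$ on a set $A\subset E$ is a value on $A$ of one of the countably many economical functions $\frac1nN_n\circ p_n$. Hence the norm of $E$ is economical, and so is its metric.
\smallskip

2, 3. By Lemma~\ref{limit} all the maps $p_n$ are open and monotone. In particular, $E=\xi^{-1}(G)$ is connected exactly when $G$ is.
\smallskip

4. In the complete case, (\ref{dominate}) shows that a Cauchy sequence in $E$ is Cauchy in each coordinate. So it converges in the product, and its limit lies in the closed subgroup $E$. For $\kappa=\mathfrak c\cdot|G|^\w$ we get $|G_n|\le\kappa$ by induction, whence $|E|\le\kappa^\w=\kappa$.

In the locally connected case, the sets $p_n^{-1}(U)$, where $n\in\w$ and $U\subset G_n$ is open and connected, form a base of $E$. They are connected because $p_n$ is open and monotone.
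\end{proof}

Taking $G=\IR$ we obtain the examples requested in \cite{BVW}.

\begin{corollary} There is a connected economical complete metric group of cardinality $\mathfrak c$. There is also a non-trivial connected and locally connected economical metric group. In both groups every subspace of density $<\mathfrak c$ is zero-dimensional.
\end{corollary}

\begin{remark} The group $E$ cannot be both complete and locally connected unless $G$ is discrete. Indeed, connected open subsets of a locally connected complete metric space are arcwise connected \cite[6.3.11]{En}, whereas an economical space contains no arcs.
\end{remark}

\section{Homogeneous economical resolutions}\label{homogeneous}

In this section we complete the proof of Theorem~\ref{main}. Uspenski\u\i\ \cite{Usp} proved that every topological space $Y$ is a factor of a topologically homogeneous space, by considering the points of a large power of $Y$ that take every value equally often. We apply his idea to the spaces $c_0(b)$.

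\begin{proposition}\label{hull} Every connected economical complete metric space $Y$ is the image of a homogeneous connected economical complete metric space $H$ under an open monotone map.
\end{proposition}

\begin{proof} Let $\Gamma=Y\times\w_1$, let $b:\Gamma\to Y$ be the projection, and put $H=c_0(b)$. By Lemma~\ref{c0}(2), $H$ is connected, economical and complete. For any $\gamma\in\Gamma$ the space $H$ is the product of $Y$ and the connected space $c_0(b|_{\Gamma\setminus\{\gamma\}})$. So the projection $h\mapsto h_\gamma$ is open and monotone.

Let $h\in H$. Since $h$ differs from $b$ on a countable set, each fiber $h^{-1}(y)$, $y\in Y$, has cardinality $\aleph_1$, as does $b^{-1}(y)$. Hence $h=b\circ\tau$ for some permutation $\tau$ of $\Gamma$. The map $u\mapsto u\circ\tau$ is an isometry of $c_0(b)$ onto $c_0(h)$ which sends $b$ to $h$. But $c_0(h)=c_0(b)$, because $h\in c_0(b)$. Thus $H$ is homogeneous.
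\end{proof}

We shall use the following part of \cite[Theorem 9.1]{BVW}: {\em for a connected sequential space $X$ there are a connected economical complete metric space $Y$ and a monotone quotient map $\eta:Y\to X$, which is hereditarily quotient if $X$ is Fr\'echet--Urysohn.} Here {\em hereditarily quotient} means that all restrictions $\eta^{-1}(A)\to A$, $A\subset X$, are quotient.

\begin{theorem}\label{spaces} For every connected sequential space $X$ there are a homogeneous connected economical complete metric space $H$ and a monotone quotient map $\xi:H\to X$ such that
\begin{enumerate}
\item $\xi$ is hereditarily quotient if $X$ is Fr\'echet--Urysohn;
\item $\xi$ is open if $X$ is completely metrizable.
\end{enumerate}
\end{theorem}

\begin{proof} If $X$ is not completely metrizable, take the map $\eta:Y\to X$ just described. Otherwise give $X$ a complete metric and embed it isometrically into a Banach space $G$; then $X$ is closed in $G$. Theorem~\ref{groups} provides an open monotone map of an economical complete metric group onto $G$. Let $Y$ be the preimage of $X$ and $\eta:Y\to X$ the restriction. Then $Y$ is a connected economical complete metric space, and $\eta$ is open and monotone.

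In both cases take the open monotone map $\theta:H\to Y$ from Proposition~\ref{hull} and put $\xi=\eta\circ\theta$. This map is monotone by the remarks preceding Lemma~\ref{limit}. Since $\theta$ is an open continuous surjection, $\xi$ is quotient, hereditarily quotient or open whenever $\eta$ is.
\end{proof}

\begin{remark} Homogeneity cannot be achieved for all disconnected $X$. The fibers of a monotone quotient map of $H$ onto $\{0\}\cup\{\frac1n:n\in\IN\}$ are the components of $H$, and exactly one of them fails to be open.

Item (2) is optimal among metrizable spaces: by a classical theorem of Hausdorff, a metrizable open continuous image of a complete metric space is completely metrizable. The resolution map of \cite{BVW} is not open even for $X=[0,1]$, since it sends small neighborhoods into convergent sequences \cite[Theorem 9.1(6)]{BVW}.
\end{remark}

\section{Some Open Problems}

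Theorem~\ref{main} gives a homogeneous space for every connected sequential $X$, but it gives a group only when $X$ is itself a complete metric abelian group. We have not been able to remove this restriction.

\begin{problem} Is every connected sequential space a monotone quotient image of a complete metric abelian group?
\end{problem}

By Theorem~\ref{groups}, whenever such a group exists it can be chosen economical. The construction in Proposition~\ref{complete} depends on commutativity, which leads to our second question.

\begin{problem} Is every completely metrizable group, abelian or not, the quotient of a completely metrizable group with a compatible economical left-invariant metric by a closed connected normal subgroup?
\end{problem}

\end{document}
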